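\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Gb}{\overline G}
\newcommand{\M}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\title{Periodic KPP equations on covers of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider Fisher--KPP equations on the universal cover of a closed negatively curved manifold, with a reaction invariant under the covering group. This includes media in hyperbolic space that are periodic under a cocompact lattice. Compactly supported populations invade exactly when the top of the linearised spectrum is positive. In that case we give a formula, in terms of Green functions, for the time at which a point $x$ is invaded. It holds uniformly in all directions with an error $O(|x|^{1/3})$, and the exponent $1/3$ is optimal. The direct analogue of the Freidlin--G\"artner formula can be wrong by a multiple of $|x|$. Every invariant measure of the geodesic flow determines a spreading speed. Almost all directions share one speed, and the invasion time in a random direction obeys a central limit theorem. Either the invaded region is a ball up to an error $O(t^{1/3})$, or a residual set of directions has no speed. On every closed hyperbolic surface we construct a logistic reaction for which the second alternative, the Gaussian fluctuations and the delay of order $|x|^{1/3}$ all occur.
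\end{abstract}

\section{Introduction}

A Euclidean medium is periodic when it is invariant under a cocompact lattice, and the Freidlin--G\"artner formula then gives the spreading speed in each direction. What replaces this formula when the space is hyperbolic and the lattice is a cocompact group of isometries? We answer this question in every dimension and in variable negative curvature. The medium seen along a ray is an orbit of the geodesic flow. Depending on the direction, it may look periodic, random or slowly varying, and one formula has to cover all these cases.

Let $M$ be a closed connected Riemannian manifold of dimension at least two, with sectional curvature at most $-1$. Let $X$ be its universal cover, $\Gamma$ the covering group and $\Delta$ the Laplace--Beltrami operator. Fix $o\in X$, and write $|x|=d(o,x)$ and $[x,y]$ for the geodesic segment from $x$ to $y$. We study
\begin{equation}\label{eq:KPP}
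u_t=\Delta u+f(x,u)\quad\text{for }x\in X,\ t>0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Throughout, $u_0:X\to[0,1]$ is measurable, compactly supported and not almost everywhere zero. The reaction $f\in C^2(X\times[0,1])$ is $\Gamma$-invariant in $x$. With $a(x)=f_u(x,0)$, we assume
\begin{equation}\label{eq:f}
f(x,0)=f(x,1)=0,\qquad 0<f(x,v)\le a(x)v\quad\text{for }x\in X,\ 0<v<1 .
\end{equation}
In particular $f(x,v)\ge a(x)v-Cv^2$. Cocompact lattices of $\Hh^d$ with torsion are covered by passing to a torsion-free subgroup of finite index.

The Euclidean formula is due to G\"artner and Freidlin \cite{GF}; see also \cite{Weinberger,Rossi}. The logarithmic delay in one-dimensional periodic media was determined in \cite{HNRR}. For homogeneous reactions in $\Hh^d$, Matano, Punzo and Tesei \cite{MPT} found the extinction threshold and the speed. Gonz\'alez, Gonz\'alvez and Quir\'os \cite{GGQ} proved convergence to a wave for symmetric data. Our starting point is the work of Hu \cite{Hu}, who obtained thresholds, speeds and logarithmic delays for reactions periodic in a Busemann function, or in the distance from a point or a geodesic. Regular trees are treated in \cite{HuTree}. The hyperbolic media of these papers depend on at most one coordinate, so the equation has a continuous symmetry group. Ours in general has none. We know of no earlier determination of the speeds in our setting, even for $f(x,v)=v(1-v)$ in variable curvature.

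Three other lines of work are close to our results. In one-dimensional random media, Gaussian fluctuations of fronts were proved in \cite{Nolen,CD,DS}. There a velocity condition, which keeps the relevant spectral parameter away from the spectrum, is imposed as a hypothesis. For first passage percolation on hyperbolic groups, Basu and Mj \cite{BM} showed that a velocity exists in almost every direction. In slowly varying media the linearised equation may predict the wrong front \cite{Freidlin,ES}. Delays of order $t^{1/3}$ were found for time-dependent models in \cite{FZ,NRR,MZ,Mallein}, and the optimality conditions in our Lemma~\ref{lem:profile} parallel those of Mallein \cite{Mallein}.

Our proofs start from Ancona's inequality \cite{Ancona87,Ancona90}. We show that the first two derivatives of the logarithm of the resolvent, with respect to the spectral parameter, are globally Lipschitz in space. The first derivative serves as a corrector, like the one used along a single geodesic in \cite{Hu}. We also prove that the velocity condition always holds here. This rests on the divergence of $\int G^2$ at the edge of the spectrum, known for symmetric random walks \cite{GL,Gouezel} and for the Laplacian \cite{LL}. We give a short proof that allows a potential.

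\subsection{The equation and the invasion time}

Put $H=\Delta+a$, and let $\mu$ be the supremum of its spectrum on $L^2(X)$. The threshold has the same form as in \cite{Hu}.

\begin{theorem}\label{thm:threshold}
Let $u$ solve \eqref{eq:KPP}.
\begin{enumerate}[label=(\roman*)]
\item \emph{Extinction.} If $\mu\le0$, then $u(\cdot,t)\to0$ uniformly on $X$ as $t\to\infty$.
\item \emph{Persistence.} If $\mu>0$, then $u(\cdot,t)\to1$ locally uniformly as $t\to\infty$.
\end{enumerate}
\end{theorem}

In the remaining theorems $\mu>0$. For $\lambda>\mu$, let $G_\lambda(x,y)$ be the kernel of $(\lambda-H)^{-1}$. Fix a nonzero smooth function $\vartheta\ge0$ with compact support in the open ball $B(o,1)$, and set
\[
g_\lambda=(\lambda-H)^{-1}\vartheta,\qquad N_\lambda=-\log g_\lambda,\qquad
Q_\lambda=\lambda N_\lambda'-N_\lambda=\lambda^2\partial_\lambda(N_\lambda/\lambda).
\]
Primes on $N$ always denote derivatives in $\lambda$. For an interval $I=[\lambda_-,\lambda_+]\subset(\mu,\infty)$, define
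\begin{equation}\label{eq:T}
T(x)=\frac{N_{\lambda_-}(x)}{\lambda_-}
+\int_{\lambda_-}^{\lambda_+}\max_{y\in[o,x]}Q_\lambda(y)\,\frac{\mathrm d\lambda}{\lambda^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume $\mu>0$. There is a compact interval $I_0\subset(\mu,\infty)$ such that the following holds whenever $I\supset I_0$. For each $0<\theta<1$ there is $C>0$ such that, for every $x\in X$:
\begin{enumerate}[label=(\roman*)]
\item \emph{Outer bound.} $u(x,t)\le Ce^{-\lambda_-(T(x)-t)}$ for all $t>0$.
\item \emph{Inner bound.} $u(x,t)\ge\theta$ for all $t\ge T(x)+C(1+|x|)^{1/3}$.
\end{enumerate}
\end{theorem}

We fix such an interval $I$ and a level $\theta$. The invasion time $\tau(x)=\inf\{t\ge1:u(x,t)\ge\theta\}$ then satisfies
\begin{equation}\label{eq:tau}
T(x)-C\le\tau(x)\le T(x)+C(1+|x|)^{1/3}\quad\text{for }x\in X .
\end{equation}
The supersolutions $e^{\lambda t}g_\lambda$ suggest a different time,
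\[
T_{\rm lin}(x)=\sup_{\lambda>\mu}N_\lambda(x)/\lambda .
\]
This is the direct analogue of the Freidlin--G\"artner formula. For large $|x|$ it is obtained from \eqref{eq:T} by replacing the maximum along $[o,x]$ with $\max\{Q_\lambda(x),0\}$.

\subsection{Speeds and fluctuations}

Let $\Phi^s$ be the geodesic flow on the unit tangent bundles $SX$ and $SM$. Let $\gamma_v$ be the geodesic in $X$ with initial velocity $v$, or a lift of $v$. For an invariant probability measure $m$ on $SM$, put
\begin{equation}\label{eq:beta}
\beta_m(\lambda)=-\lim_{s\to\infty}\frac1s\int\log G_\lambda(\gamma_v(0),\gamma_v(s))\dd m(v),
\qquad c_m=\min_{\lambda>\mu}\frac{\lambda}{\beta_m(\lambda)} .
\end{equation}
Section~\ref{sec:speeds} shows that the limit exists and that the minimum is attained at a unique point $\lambda_m$. We use the index $\gamma$ for the measure carried by a closed geodesic $\gamma$, and the index $\mathrm L$ for the Liouville measure.

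\begin{theorem}\label{thm:speeds}
Assume $\mu>0$, and let $v$ range over the unit sphere $S_oX$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Speeds.} If the orbit of $v$ in $SM$ equidistributes with respect to $m$, then $s/\tau(\gamma_v(s))\to c_m$ as $s\to\infty$. For each closed geodesic $\gamma$, the directions with speed $c_\gamma$ are dense.
\item \emph{Typical directions.} Lebesgue almost every direction has speed $c_{\mathrm L}$. If $v$ is uniformly distributed, then
\[
\frac{\tau(\gamma_v(s))-s/c_{\mathrm L}}{\sqrt s}\longrightarrow\mathcal N(0,\varsigma^2)\quad\text{in law as }s\to\infty .
\]
Here $\varsigma=0$ if and only if $\beta_\gamma(\lambda_{\mathrm L})$ is the same for all closed geodesics $\gamma$.
\item \emph{Shape.} If all closed geodesics have the same speed $c$, then for large $t$
\[
B(o,ct-Ct^{1/3})\subset\{x\in X:u(x,t)\ge\theta\}\subset B(o,ct+C).
\]
Otherwise, for a residual set of directions $v$,
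\[
\liminf_{s\to\infty}\frac s{\tau(\gamma_v(s))}\le\inf_\gamma c_\gamma<\sup_\gamma c_\gamma\le\limsup_{s\to\infty}\frac s{\tau(\gamma_v(s))}.
\]
\end{enumerate}
\end{theorem}

\subsection{The order of the delay}

\begin{theorem}\label{thm:sharp}
Assume $\mu>0$, and suppose that $\lambda_{\gamma_1}\ne\lambda_{\gamma_2}$ for two closed geodesics. There is $c>0$ such that each of the following holds along a sequence of points tending to infinity.
\begin{enumerate}[label=(\roman*)]
\item \emph{Failure of the linear formula.} $T(x)\ge T_{\rm lin}(x)+c|x|$.
\item \emph{Optimality of the exponent.} $\tau(x)\ge T(x)+c|x|^{1/3}$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
Let $M$ be a closed hyperbolic surface. Take two disjoint simple closed geodesics $\gamma_1,\gamma_2$, at distance greater than $2R>0$, and put $\eta=\frac14\tanh^2R$. Let $a_0:M\to[1,1+\eta]$ be smooth, equal to $1$ within distance $R$ of $\gamma_1$ and to $1+\eta$ within distance $R$ of $\gamma_2$. For $f(x,v)=\kappa a_0(x)v(1-v)$ and all large $\kappa$,
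\[
\mu>0,\qquad c_{\gamma_1}<c_{\gamma_2},\qquad\lambda_{\gamma_1}<\lambda_{\gamma_2},\qquad\varsigma>0 .
\]
\end{example}

\begin{remark}
Along a closed geodesic we expect the delay to be logarithmic, as in \cite{HNRR,Hu}. We do not prove this. Nor do we decide whether, in $\Hh^d$, equality of all the speeds $c_\gamma$ forces $a$ to be constant.
\end{remark}

Section~\ref{sec:basic} proves Theorem~\ref{thm:threshold}, and Section~\ref{sec:green} contains the estimates on Green functions. Theorems~\ref{thm:main} and~\ref{thm:speeds} are proved in Sections~\ref{sec:levels} and~\ref{sec:speeds}. Section~\ref{sec:sharp} treats Theorem~\ref{thm:sharp} and Example~\ref{ex}.

\section{Geometry, extinction and persistence}\label{sec:basic}

The letters $C,c,\varepsilon$ denote positive constants that may change from line to line. They never depend on the points or geodesics under consideration. We write $A\asymp B$ when $cA\le B\le CA$, and we put $\varrho=\operatorname{diam}M$.

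\subsection{Projection to a geodesic}

Let $\gamma:\R\to X$ be a unit-speed geodesic. Let $\gamma(\pi(z))$ be the point of $\gamma$ nearest to $z$, and let $r(z)$ be the distance from $z$ to $\gamma$. Write $x_k=\gamma(k)$ and $\Sigma_k=\{\pi=k\}$. Comparison with the hyperbolic plane gives
\begin{equation}\label{eq:gradpi}
|\nabla\pi|\le1/\cosh r .
\end{equation}
It also gives a universal constant $c_0$ such that
\begin{equation}\label{eq:thin}
d(\gamma(s),[z',z])\le c_0\quad\text{for }\pi(z')\le s\le\pi(z),
\end{equation}
provided that $\pi(z)-\pi(z')\ge1$ or that one of $z,z'$ lies on $\gamma$. The group $\Gamma$ is word hyperbolic, and all its orbits in $\partial X$ are dense; see \cite{BH}.

\subsection{Growth from small values}

Since $X$ has bounded geometry, the comparison principle holds for bounded solutions, and the local elliptic and parabolic estimates have uniform constants.

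\begin{lemma}\label{lem:growth}
Assume $\mu>0$ and $0<\theta<1$. There is $C$ with the following property. If $u(y,t_0)\ge\delta$ for some $t_0\ge1$ and $0<\delta<1$, then
\[
u(z,t)\ge\theta\quad\text{for }t\ge t_0+C\bigl(1+d(y,z)+|\log\delta|\bigr).
\]
\end{lemma}

\begin{proof}
Choose a ball containing $B(o,\varrho+2)$ on which the principal Dirichlet eigenvalue $\nu$ of $H$ is positive. Let $\phi$ be the eigenfunction with maximum one, extended by zero. For some $\eta_0>0$, the function $\eta_0\phi$ is a stationary subsolution, and $\eta e^{\nu t/2}\phi$ is a subsolution as long as $\eta e^{\nu t/2}\le\eta_0$.

The solution with datum $\eta_0\phi$ increases to a stationary solution $p>0$. For each $\alpha\in\Gamma$, $p$ dominates a small multiple of $\phi\circ\alpha$, and hence $\eta_0\phi\circ\alpha$. Thus $\inf p>0$. Comparison with the equation $\dot v=\min_xf(x,v)$ gives $p\equiv1$.

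Choose $\alpha\in\Gamma$ with $|\alpha y|\le\varrho$. By the parabolic Harnack inequality, $u(\cdot,t_0+1)\ge c\delta\,\phi\circ\alpha$. The preceding subsolutions then give $u\ge\max\{\theta,1/2\}$ on the closed ball of radius one about $y$, for all $t\ge t_0+C(1+|\log\delta|)$. Repeat this step with $\delta=1/2$ along $[y,z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (ii) follows from Lemma~\ref{lem:growth}, because $u(o,1)>0$. If $\mu$ were an $L^2$ eigenvalue, it would be simple with a positive eigenfunction. That eigenfunction would be $\Gamma$-invariant, which is impossible in $L^2(X)$. For $\mu\le0$, the spectral theorem therefore gives $\|e^{tH}u_0\|_2\to0$. Since $e^H$ is bounded from $L^2$ to $L^\infty$ and $u\le e^{tH}u_0$, part (i) follows.
\end{proof}

\section{Green functions along a geodesic}\label{sec:green}

From now on $\mu>0$. Unless stated otherwise, $\lambda$ ranges over a compact subset of $(\mu,\infty)$ and the constants are uniform on this subset. We omit the index $\lambda$ when it is fixed.

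\subsection{Ancona's inequality and conditioned diffusions}

Put $\Gb=\min\{G,1\}$. Local estimates show that $G\asymp\Gb$ when $d(x,y)\ge1/2$, and that $G(x,\cdot)$ has bounded integral over $B(x,1)$. A bounded displacement of $x$ or $y$ changes $\Gb(x,y)$ by a bounded factor. Moreover $g\asymp\Gb(\cdot,o)$ and $|\nabla N|\le C$.

For bounded Lipschitz $\psi$, the operator $e^\psi(\lambda-H)e^{-\psi}$ has the real quadratic form $\int|\nabla v|^2+(\lambda-a-|\nabla\psi|^2)v^2$. This gives Agmon's estimate: for $\delta>0$,
\begin{equation}\label{eq:agmon}
\|e^{\psi}(\lambda-H)^{-1}e^{-\psi}\|_{L^2\to L^2}\le\delta^{-1}
\quad\text{if }|\nabla\psi|^2\le\lambda-\mu-\delta\ \text{ or }\ |\nabla\psi|^2\le\lambda-a-\delta .
\end{equation}
Taking truncations of $\varepsilon d(x,\cdot)$ for $\psi$, we obtain
\begin{equation}\label{eq:decay}
\int_X\Gb(x,y)^2e^{2\varepsilon d(x,y)}\dd y\le C,\qquad\Gb(x,y)\le Ce^{-\varepsilon d(x,y)} .
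\end{equation}

We use the following theorem of Ancona \cite{Ancona87,Ancona90} on weakly coercive operators. If $y$ lies within a fixed distance of $[x,z]$, then
\begin{equation}\label{eq:ancona}
\Gb(x,z)\asymp\Gb(x,y)\Gb(y,z).
\end{equation}
The constants depend only on that distance, the geometry of $X$, a bound for $|a-\lambda|$ and a lower bound for $\lambda-\mu$; see \cite{KL} for this uniformity. If $w$ lies within a fixed distance of all three sides of the triangle $y,z,p$, three applications of \eqref{eq:ancona} give
\begin{equation}\label{eq:tripod}
\Gb(z,y)\Gb(y,p)/\Gb(z,p)\asymp\Gb(w,y)^2 .
\end{equation}
In each use of \eqref{eq:tripod} below, the hypothesis on $w$ follows from \eqref{eq:thin}.

Let $W_t$ be the diffusion generated by $\Delta$, with expectation $\E_z$. For $h=g$ or $h=G(\cdot,p)$, we use the Doob transform \cite{Pinsky}, defined at stopping times $\sigma$ by
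\begin{equation}\label{eq:doob}
\E^h_z[Y;\sigma<\text{lifetime}]=h(z)^{-1}\E_z\bigl[e^{\int_0^\sigma(a(W_t)-\lambda)\dd t}h(W_\sigma)Y;\sigma<\infty\bigr].
\end{equation}
The transformed process has a finite lifetime and dies in $\supp\vartheta$ or at $p$, respectively. Its expected occupation density is $G(z,y)h(y)/h(z)$. Applying the strong Markov property to $G(\cdot,y)$ and Harnack's inequality to $h$, we find
\begin{equation}\label{eq:hit}
\Prb^h_z(W\text{ visits }B(y,1))\asymp\Gb(z,y)h(y)/h(z).
\end{equation}
In the case $h=G(\cdot,p)$ we require here that $y$ and $z$ be at distance at least two from $p$. For $h=g_\lambda$ we write $\Prb^\lambda_z$ and $\E^\lambda_z$. Outside $\supp\vartheta$ this process has generator
\[
L=\Delta-2\langle\nabla N,\nabla\,\cdot\,\rangle .
\]
Given a geodesic $\gamma$, we let $\sigma_j$ be the first time at which $\pi(W_t)\le j$.

The next lemma is a boundary Harnack principle of a familiar type \cite{AS,GL,LL}. We derive it from \eqref{eq:ancona} to keep the constants uniform.

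\begin{lemma}\label{lem:forget}
Let $\gamma(0)=z$ and $d(z,z')\le1$. For $j\ge3$, the oscillation of $G(z',\cdot)/G(z,\cdot)$ on $\{\pi\ge j\}$ is at most $Ce^{-\varepsilon j}$.
\end{lemma}

\begin{proof}
Put $h=G(\cdot,z)$ and $\psi=G(\cdot,z')/h$. Then $\psi\asymp1$ on $\{\pi\ge3\}$, and $\psi(y)=\E^h_y\psi(W_{\sigma_j})$ for $\pi(y)\ge j$. Let $B=B(x_{j+l},1)$, with $l\ge3$ to be chosen.

By \eqref{eq:hit}, \eqref{eq:tripod} and \eqref{eq:decay}, the probability of visiting $B$ is at least $c$ from any point of $\{\pi\ge j+l\}$. From a point of $\Sigma_j$ it is at most $C\Gb(x_j,x_{j+l})^2\le Ce^{-\varepsilon l}$. Fix $l$ so that the second bound is at most $c/2$. From $\{\pi\ge j+l\}$, the process then visits $B$ before $\sigma_j$ with probability at least $c/2$.

Let $\tilde\psi$ be $\psi-\inf\psi$ or $\sup\psi-\psi$, the extrema being taken over $\{\pi\ge j\}$. The Markov property and Harnack's inequality on $B$ give $\tilde\psi\ge c'\tilde\psi(x_{j+l})$ on $\{\pi\ge j+l\}$. Adding the two inequalities shows that the oscillation on $\{\pi\ge j+l\}$ is at most $1-c'$ times the oscillation on $\{\pi\ge j\}$.
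\end{proof}

\subsection{Derivatives in the spectral parameter}

\begin{lemma}\label{lem:lip}
On $X$ we have $N'\ge0$, $N''\le0$ and $|\nabla N|+|\nabla N'|+|\nabla N''|\le C$. Outside $\supp\vartheta$,
\begin{equation}\label{eq:LN}
LN'=-1,\qquad LN''=2|\nabla N'|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $\phi$ put $\mathcal R\phi=g^{-1}(\lambda-H)^{-1}(g\phi)$, and let $\chi=\vartheta/g$. Then $(L-\chi)\mathcal R\phi=-\phi$. We claim that
\begin{equation}\label{eq:poisson}
|\nabla\mathcal R\phi|\le C\|\phi\|_\infty .
\end{equation}
By \eqref{eq:decay}, $|\mathcal R\phi|\le C\|\phi\|_\infty$ on $\supp\chi$. By the interior gradient estimate, it therefore suffices to show that
\[
\int_X\Bigl|\frac{G(z',y)}{g(z')}-\frac{G(z,y)}{g(z)}\Bigr|g(y)\dd y\le C\quad\text{for }d(z,z')\le1 .
\]
Take $\gamma$ with $\gamma(0)=z$ and $\gamma(|z|)=o$. Let $j(y)$ be the point of $[0,|z|]$ nearest to $\pi(y)$. Where $j(y)<4$, \eqref{eq:ancona} gives $g(y)\le C\Gb(z,y)g(z)$. This region contributes a bounded amount, by \eqref{eq:decay}.

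Where $j=j(y)\ge4$, both $y$ and $\supp\vartheta$ lie in $\{\pi\ge j-1\}$. The ratio $g(z')/g(z)$ is an average of $G(z',\cdot)/G(z,\cdot)$ over $\supp\vartheta$. By Lemma~\ref{lem:forget} and \eqref{eq:tripod}, the integrand is thus at most
\[
Ce^{-\varepsilon j}G(z,y)g(y)/g(z)\le Ce^{-\varepsilon j}\Gb(\gamma(j),y)^2 .
\]
Summing over unit ranges of $j$ and using \eqref{eq:decay} proves \eqref{eq:poisson}.

Now differentiate the equation $-\Delta N+|\nabla N|^2+a-\lambda+\vartheta e^{N}=0$ twice in $\lambda$:
\[
(L-\chi)N'=-1,\qquad(L-\chi)N''=2|\nabla N'|^2+\chi(N')^2 .
\]
The resolvent identity gives $N'=\mathcal R1$, so $N'$ is nonnegative and Lipschitz. By \eqref{eq:decay}, the function $gN''=g(N')^2-\partial_\lambda^2g$ belongs to $L^2(X)$. Hence $N''=-\mathcal R\bigl(2|\nabla N'|^2+\chi(N')^2\bigr)$, and \eqref{eq:poisson} applies again.
\end{proof}

\begin{lemma}\label{lem:cross}
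Let $\gamma(0)=o$ and put $D_j=d(W_{\sigma_j},x_j)$. For integers $1\le j<k$ and $\pi(z)\ge k$,
\begin{gather}
\E^\lambda_ze^{\varepsilon D_j}\le C,\label{eq:D}\\
\E^\lambda_z\sigma_j=N'(z)-N'(x_j)+O(1),\label{eq:mean}\\
c(k-j)\le2\,\E^\lambda_z\int_0^{\sigma_j}|\nabla N'(W_t)|^2\dd t=N''(x_j)-N''(z)+O(1).\label{eq:var}
\end{gather}
Consequently, for $0\le j\le k$ and $\pi(z)\ge k$,
\begin{gather}
N(z)\ge N(x_k)-C,\qquad N'(z)\ge N'(x_k)-C,\label{eq:mono}\\
N''(x_k)-N''(x_j)\le C-c(k-j).\label{eq:concave}
\end{gather}
\end{lemma}

\begin{proof}
Choose a maximal $1$-separated set $\{y_i\}\subset\Sigma_j$. By \eqref{eq:hit} and \eqref{eq:tripod}, the process visits $B(y_i,1)$ with probability at most $C\Gb(x_j,y_i)^2$. Summing with \eqref{eq:decay} gives \eqref{eq:D}.

Before $\sigma_j$ the process stays outside $\supp\vartheta$. By Lemma~\ref{lem:lip},
\[
t+N'(W_t)\qquad\text{and}\qquad N''(W_t)-2\int_0^t|\nabla N'(W_s)|^2\dd s
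\]
are martingales up to $\sigma_j$, with quadratic variation at most $Ct$. The first is nonnegative, so $\E_z^\lambda\sigma_j<\infty$. Optional stopping, \eqref{eq:D} and the Lipschitz bounds give \eqref{eq:mean} and the equality in \eqref{eq:var}.

For $j<i\le k$ put $w=W_{\sigma_i}$. The ball $B(w,1)$ lies in $\{\pi>i-1\}$. Testing $LN'=-1$ against a cutoff function shows that $\int_{B(w,1/2)}|\nabla N'|^2\ge c$. The drift of $L$ is bounded, so its Dirichlet Green function in $B(w,1)$, with pole $w$, is bounded below on $B(w,1/2)$. Each interval $[\sigma_i,\sigma_{i-1}]$ therefore contributes at least $c$ to the expectation in \eqref{eq:var}.

The first inequality in \eqref{eq:mono} follows from \eqref{eq:ancona}. The second follows from \eqref{eq:mean} with $j=k-1$, and \eqref{eq:concave} follows from \eqref{eq:var}. Small values of $j$ and $k$ are covered by Lemma~\ref{lem:lip}.
\end{proof}

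\subsection{The range of the spectral parameter}

Let $G_\mu$ be the increasing limit of $G_\lambda$ as $\lambda\downarrow\mu$. By Harnack's inequality, it is either finite off the diagonal or identically infinite.

\begin{lemma}\label{lem:diverge}
We have $\int_{|y|\ge1}G_\mu(o,y)^2\dd y=\infty$.
\end{lemma}

\begin{proof}
Suppose that the integral is finite. For $\alpha\in\Gamma$ write $|\alpha|=|\alpha o|$, and put $\mathsf G(\alpha)=G_\mu(o,\alpha o)$, with $\mathsf G(\mathrm{id})=1$. Set
\[
b_n=\sup_{k\ge n}\ \sum_{k\le|\alpha|<k+1}\mathsf G(\alpha)^2 .
\]
Harnack's inequality gives $b_n\to0$. We show that the convergence is exponential.

Let $n,l$ be large integers, and let $n+l\le|\omega|<n+l+1$. Take $\gamma$ with $\gamma(0)=o$ and $\gamma(|\omega|)=\omega o$. Apply Green's formula to $G_\lambda(o,\cdot)$ and $G_\lambda(\cdot,\omega o)$, with the cutoff $\min\{1,(\pi-n)_+\}$. This is justified for $\lambda>\mu$, since both functions are in $H^1$ away from their poles. Use \eqref{eq:gradpi} and the bound $|\nabla G_\lambda|\le CG_\lambda$, valid away from the pole uniformly for $\lambda\in(\mu,\mu+1]$. Letting $\lambda\downarrow\mu$, we get
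\begin{equation}\label{eq:slab}
\mathsf G(\omega)\le C\int_{n\le\pi\le n+1}G_\mu(o,z)G_\mu(z,\omega o)e^{-d(z,x_n)}\dd z .
\end{equation}
Choose $\alpha\in\Gamma$ with $d(\alpha o,x_n)\le\varrho$, and cover the slab by balls $B(\xi o,\varrho+1)$, $\xi\in\Gamma$. If such a ball meets the slab, \eqref{eq:thin} shows that $\alpha o$ lies within a fixed distance $c_1$ of both $[o,\xi o]$ and $[\xi o,\omega o]$. Define
\[
A(\alpha)=\sum_{\xi:\ d(\alpha o,[o,\xi o])\le c_1}e^{-d(\alpha o,\xi o)}\mathsf G(\xi)^2 .
\]
By \eqref{eq:slab}, Harnack's inequality and the Cauchy--Schwarz inequality,
\[
\mathsf G(\omega)^2\le CA(\alpha)A(\omega^{-1}\alpha).
\]
The pair $(\alpha,\omega^{-1}\alpha)$ determines $\omega$, and the lengths of its members are within $\varrho+1$ of $n$ and $l$. A given $\xi$ occurs in $A(\alpha)$ for boundedly many $\alpha$ with $||\alpha|-n|\le\varrho+1$. Hence, for a fixed integer $c_2$, the sum of $A(\alpha)$ over such $\alpha$ is at most
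\[
C\sum_{|\xi|\ge n-c_2}e^{n-|\xi|}\mathsf G(\xi)^2\le Cb_{n-c_2}.
\]
It follows that $b_{n+l}\le Cb_{n-c_2}b_{l-c_2}$. Fixing $l$ with $Cb_{l-c_2}\le1/2$ gives $b_n\le Ce^{-\varepsilon n}$.

Hyperbolic groups have the rapid decay property \cite{Jolissaint,Harpe}: there is $p$ such that convolution by a function supported in $\{|\alpha|\le n\}$ has norm on $\ell^2(\Gamma)$ at most $C(1+n)^p$ times the $\ell^2$ norm of that function. Convolution by $\mathsf G$ is therefore bounded on $\ell^2(\Gamma)$. By Harnack's inequality, the part of the kernel $G_\mu$ with $d(x,y)\ge1$ defines a bounded operator on $L^2(X)$. So does the remaining part, by Schur's test. Thus $\|(\lambda-H)^{-1}\|$ stays bounded as $\lambda\downarrow\mu$, although $\mu$ is in the spectrum of $H$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:range}
There is a compact interval $I_0=[\underline\lambda,\overline\lambda]\subset(\mu,\infty)$ such that, for all geodesics with $\gamma(0)=o$ and all $0\le j\le k$,
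\[
\begin{aligned}
Q_\lambda(x_k)-Q_\lambda(x_j)&\ge c(k-j)-C&&\text{if }\mu<\lambda\le\underline\lambda,\\
Q_\lambda(x_k)-Q_\lambda(x_j)&\le C-c(k-j)&&\text{if }\lambda\ge\overline\lambda .
\end{aligned}
\]
The constants $c,C$ may depend on $\lambda$.
\end{lemma}

\begin{proof}
First let $\mu<\lambda\le\mu+1$. Since $\vartheta/g_\lambda\le\vartheta/g_{\mu+1}$, we have $|\nabla N_\lambda|\le C_0$ with $C_0$ independent of $\lambda$. Put
\[
\eta(\lambda)=\inf\int_{|\pi|<1}G_\lambda(w,y)\frac{g_\lambda(y)}{g_\lambda(w)}\dd y,
\]
the infimum being over all geodesics $\gamma$ of $X$ and all $w\in\Sigma_0$. We claim that $\eta(\lambda)\to\infty$ as $\lambda\downarrow\mu$.

Let $v$ be the unit vector at $w$ pointing directly away from $\gamma$; take any normal vector if $w=\gamma(0)$. Put $R_0=c_0+2$, $p=\gamma_v(R_0)$ and
\[
U(v)=\{y\in X:d(p,[w,y])<1\}.
\]
For $y\in U(v)$ we have $d(p,y)\le d(w,y)-R_0+2$. If $|\pi(y)|\ge1$, then \eqref{eq:thin} gives $d(p,y)\ge d(w,y)+R_0-2c_0$. These are incompatible, so $U(v)\subset\{|\pi|<1\}$.

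If $G_\mu\equiv\infty$, integration over $B(p,1)\subset U(v)$ proves the claim. Otherwise the maximum principle outside $B(w,1)$ gives $g_\lambda(y)\ge cG_\lambda(y,w)g_\lambda(w)$ for $d(y,w)\ge1$, with $c$ independent of $\lambda$. The open set $U(v)$ is the trace on $X$ of a neighbourhood of $\gamma_v(\infty)$. Since orbits in $\partial X$ are dense, finitely many of its translates cover the complement of a compact set. Lemma~\ref{lem:diverge} and Harnack's inequality then give $\int_{U(v)}G_\mu(w,y)^2\dd y=\infty$. By Fatou's lemma and the compactness of $SM$, $\int_{U(v)}G_\lambda(w,y)^2\dd y$ tends to infinity uniformly in $v$. This proves the claim.

Now let $\gamma(0)=o$ and $2\le j<k$, and start the process $\Prb^\lambda$ at $x_k$. For $j<i\le k$, it spends an expected time at least $\eta(\lambda)$ in $\{|\pi-i|<1\}$ after $\sigma_i$. Its total expected time in $\{\pi>j\}$ is therefore at least $\eta(\lambda)(k-j)/2$. By \eqref{eq:tripod}, the part spent after $\sigma_{j-1}$ has expectation at most $C\int\Gb(x_j,y)^2\dd y\le C$. From \eqref{eq:mean} we obtain
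\[
Q_\lambda(x_k)-Q_\lambda(x_j)\ge\bigl(\mu\,\eta(\lambda)/2-C_0\bigr)(k-j)-C .
\]
This proves the first inequality for $\lambda$ close to $\mu$. The cases $j=0,1$ follow from Lemma~\ref{lem:lip}.

For the second inequality, put $n(\lambda)=N_\lambda(x_k)-N_\lambda(x_j)$ and $q(\lambda)=Q_\lambda(x_k)-Q_\lambda(x_j)$, and fix $\lambda_0>\mu$. By \eqref{eq:ancona} and \eqref{eq:decay}, $n(\lambda_0)\ge\varepsilon(k-j)-C$. For large $\lambda$, the gradient estimate on balls of radius $\lambda^{-1/2}$ gives $n(\lambda)\le C_1\sqrt\lambda\,(k-j)+C$, with $C_1$ independent of $\lambda$. Since $\partial_\lambda Q_\lambda=\lambda N''_\lambda$, \eqref{eq:concave} gives $q(\nu)\ge q(\lambda)-C$ for $\lambda_0\le\nu\le\lambda$. Hence
\[
(q(\lambda)-C)\Bigl(\frac1{\lambda_0}-\frac1\lambda\Bigr)
\le\int_{\lambda_0}^\lambda\frac{q(\nu)}{\nu^2}\dd\nu
=\frac{n(\lambda)}\lambda-\frac{n(\lambda_0)}{\lambda_0}
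\le\Bigl(\frac{C_1}{\sqrt\lambda}-\frac\varepsilon{\lambda_0}\Bigr)(k-j)+C .
\]
The coefficient of $k-j$ is negative for all large $\lambda$.
\end{proof}

\section{Level positions}\label{sec:levels}

Fix $I=[\lambda_-,\lambda_+]\supset I_0$. For $x\in X$, let $\gamma$ be the geodesic with $\gamma(0)=o$ and $\gamma(|x|)=x$, and put $n=\lfloor|x|\rfloor$. For bounded $|x|$, Theorem~\ref{thm:main} follows from Lemma~\ref{lem:growth}. We therefore assume that $n$ is large.

\subsection{Monotone profiles}

A \emph{profile} is a sequence $\lambda_1\ge\dots\ge\lambda_n$ in $I$. For a family of functions $\psi_\lambda$, write $\partial_j\psi=\psi_{\lambda_j}(x_j)-\psi_{\lambda_j}(x_{j-1})$. For $0\le k\le n$ define
\[
S_k=\sum_{j=1}^k\frac{\partial_jN}{\lambda_j},\qquad
t_k=\sum_{j=1}^k\partial_jN',\qquad
Z_k=\sum_{j=1}^k\partial_jQ .
\]
We call the profile \emph{$B$-balanced} if $Z_k\le B$ for all $k$, and $Z_k\ge-B$ whenever $k=n$ or $\lambda_{k+1}<\lambda_k$.

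\begin{lemma}\label{lem:profile}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every profile satisfies $S_n\le T(x)+C$.
\item A $B$-balanced profile satisfies $|S_n-T(x)|+|t_n-T(x)|\le C(1+B)$.
\item There is $B$, independent of $x$, such that a $B$-balanced profile exists.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(\lambda)$ be the number of indices with $\lambda_k>\lambda$. Since $\partial_\lambda(N_\lambda/\lambda)=Q_\lambda/\lambda^2$,
\begin{equation}\label{eq:layer}
S_n=\frac{N_{\lambda_-}(x_n)-N_{\lambda_-}(o)}{\lambda_-}
+\int_{\lambda_-}^{\lambda_+}\bigl(Q_\lambda(x_{k(\lambda)})-Q_\lambda(o)\bigr)\frac{\mathrm d\lambda}{\lambda^2}.
\end{equation}
This proves (i). For $i<k$ we have
\[
Q_\lambda(x_k)-Q_\lambda(x_i)-(Z_k-Z_i)=\sum_{j=i+1}^k\int_{\lambda_j}^{\lambda}\nu\bigl(N_\nu''(x_j)-N_\nu''(x_{j-1})\bigr)\dd\nu .
\]
For each $\nu$, the indices $j$ that contribute form an interval. By \eqref{eq:concave}, the right side is at most $C$ if $i=k(\lambda)$, and at least $-C$ if $k=k(\lambda)$. For a balanced profile, $Z_{k(\lambda)}\ge-B$. Hence $Q_\lambda(x_k)\le Q_\lambda(x_{k(\lambda)})+2B+C$ for all $k$, and \eqref{eq:layer} gives $S_n\ge T(x)-C(1+B)$. Summation by parts in $t_n-S_n=\sum_j(Z_j-Z_{j-1})/\lambda_j$ completes the proof of (ii).

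For (iii), take a profile that maximises $S_n$, and note that $\partial S_n/\partial\lambda_j=\partial_jQ/\lambda_j^2$. Consider a maximal run $i<k\le j$ on which $\lambda_k$ has a constant value $\lambda$. If $\lambda<\lambda_+$, we may raise the profile on an initial part of the run, so $Z_k\le Z_i$ for $i\le k\le j$. If $\lambda>\lambda_-$, we may lower it on a final part, so $Z_k\le Z_j$ for $i\le k\le j$. When $\lambda_-<\lambda<\lambda_+$, it follows that $Z_k\le Z_i=Z_j$. A run with $\lambda=\lambda_+$ has $Z_j\ge Z_i$, and a run with $\lambda=\lambda_-$ has $Z_j\le Z_i$. By Lemma~\ref{lem:range}, these two runs have bounded length. The profile is therefore balanced with a uniform constant.
\end{proof}

\subsection{The outer bound}

Fix an integer $k_0\ge1$ with $\supp u_0\subset B(o,k_0)$. Given a profile, put
\[
V_k(z,t)=\exp\bigl(\lambda_k(t-S_k)-N_{\lambda_k}(z)+N_{\lambda_k}(x_k)\bigr).
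\]
This is a multiple of the supersolution $e^{\lambda_kt}g_{\lambda_k}$. The next lemma uses the bound $u\le1$ to pass from one value of $\lambda$ to a smaller one.

\begin{lemma}\label{lem:step}
Let $k_0\le j<k\le n$, suppose that $\lambda_{j+1}=\dots=\lambda_k$, and put $\delta=\lambda_j-\lambda_k$. Assume that $u\le AV_j$ on $\Sigma_j\times(0,\infty)$ for some $A>0$. For $\pi(z)\ge k$ and $t>0$,
\[
u(z,t)\le A^{\lambda_k/\lambda_j}V_k(z,t)\;\E^{\lambda_k}_z\exp\bigl(C\delta D_j-c\delta|\sigma_j-t'|\bigr),
\]
where $t'=t-S_j+\lambda_j^{-1}\log A$.
\end{lemma}

\begin{proof}
Put $p=\lambda_k/\lambda_j$. Since $\min\{p,1-p\}\ge c\delta$, we have $\min\{1,w\}\le w^pe^{-c\delta|\log w|}$ for $w>0$. The definition of $S_k$ gives
\[
V_k(y,s)=\exp\bigl(\lambda_k(s-S_j)-N_{\lambda_k}(y)+N_{\lambda_k}(x_j)\bigr).
\]
As $\partial_\lambda(N_\lambda/\lambda)$ is Lipschitz in space, it follows that $V_j^p\le V_ke^{C\delta d(y,x_j)}$. Moreover,
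\[
\log\bigl(AV_j(y,t-s)\bigr)=\lambda_j(t'-s)+O(d(y,x_j)).
\]
For $y\in\Sigma_j$ and $s<t$, the bound $u\le\min\{1,AV_j\}$ therefore gives
\[
u(y,t-s)\le A^pV_k(y,t-s)\exp\bigl(C\delta d(y,x_j)-c\delta|s-t'|\bigr).
\]
Since $u_0=0$ on $\{\pi\ge j\}$, \eqref{eq:f} and the Feynman--Kac formula yield
\[
u(z,t)\le\E_z\bigl[e^{\int_0^{\sigma_j}a(W_s)\dd s}u(W_{\sigma_j},t-\sigma_j);\sigma_j<t\bigr].
\]
Insert the preceding bound, replace the condition $\sigma_j<t$ by $\sigma_j<\infty$, and use \eqref{eq:doob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take a balanced profile and extend it by $\lambda_k=\lambda_n$ for $k>n$. Replace $\lambda_k$ by the average of $\lambda_k,\dots,\lambda_{k+l-1}$. The new profile has jumps at most $|I|/l$, and the changes in its terms sum to at most $l|I|$. Hence it satisfies $S_n\ge T(x)-Cl$.

Fix $l$ so large that $C\delta\le\varepsilon$ for every jump $\delta$, with $C$ from Lemma~\ref{lem:step} and $\varepsilon$ from \eqref{eq:D}. Jensen's inequality then bounds the expectation in Lemma~\ref{lem:step} by $e^{C\delta}$. By comparison, $u\le AV_{k_0}$ everywhere, for a constant $A\ge1$. Apply Lemma~\ref{lem:step} with $k=j+1$ for $j=k_0,\dots,n-1$. The jumps sum to at most $|I|$, so $u\le CV_n$ on $\{\pi\ge n\}$. In particular,
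\[
u(x,t)\le Ce^{\lambda_n(t-T(x))}.
\]
This gives (i) for $t\le T(x)$. For larger $t$ we use $u\le1$.
\end{proof}

\subsection{The inner bound}

We follow a diffusion from $x_n$ towards $o$, and stop it when it reaches a place where $u$ is not small. This stopping argument goes back to Freidlin \cite{Freidlin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take a balanced profile from Lemma~\ref{lem:profile}(iii). Start $W$ at $x_n$, so that $\sigma_n=0$. For $k=n,\dots,2$, let it evolve under $\Prb^{\lambda_k}$ during $[\sigma_k,\sigma_{k-1}]$, and put $\lambda(t)=\lambda_k$ on this interval. Denote the resulting law by $\widetilde\Prb$. For $\psi=N$ or $\psi=N'$ and $\sigma_k\le t\le\sigma_{k-1}$, set
\[
[\psi]_t=\sum_{j>k}\bigl(\psi_{\lambda_j}(W_{\sigma_{j-1}})-\psi_{\lambda_j}(W_{\sigma_j})\bigr)+\psi_{\lambda_k}(W_t)-\psi_{\lambda_k}(W_{\sigma_k}).
\]
Define
\[
\M_t=t+[N']_t,\qquad\Xi_t=\int_0^t\lambda(s)\dd s+[N]_t .
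\]
By \eqref{eq:LN}, $\M$ stopped at $\sigma_1$ is a continuous $\widetilde\Prb$-martingale, with $\M_0=0$ and $\langle\M\rangle_t\le Ct$. By \eqref{eq:doob}, for a bounded stopping time $\zeta\le\sigma_1$ and $Y\ge0$ measurable at time $\zeta$,
\begin{equation}\label{eq:change}
\E_{x_n}\bigl[e^{\int_0^\zeta a(W_t)\dd t}Y\bigr]=\widetilde\E\bigl[e^{\Xi_\zeta}Y\bigr].
\end{equation}

Choose $C_1$ with $|t_n-t_k|\le C_1n$ for all $k$. Put $R=An^{1/3}$, with $A\ge1$ to be fixed, and consider the events
\[
E_1=\{D_j\le R\text{ for }1\le j\le n\},\qquad
E_2=\{|\M_{t\wedge\sigma_1}|\le n^{1/3}\text{ for }t\le2C_1n\}.
\]
The martingale $\M$ is a time-changed Brownian motion. Thus $\widetilde\Prb(E_2)$ is at least the probability that a Brownian motion stays in $[-n^{1/3},n^{1/3}]$ up to time $Cn$, which is at least $ce^{-Cn^{1/3}}$. By \eqref{eq:D}, $\widetilde\Prb(E_1^c)\le Cne^{-\varepsilon R}$. We may therefore fix $A$ so that the event $E=E_1\cap E_2$ satisfies
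\begin{equation}\label{eq:probE}
\widetilde\Prb(E)\ge e^{-CR}\quad\text{for large }n .
\end{equation}

We next estimate $\sigma_k$ and $\Xi$ on $E$. By Lemma~\ref{lem:lip}, replacing $W_{\sigma_j}$ by $x_j$ in $\psi_{\lambda_{j+1}}-\psi_{\lambda_j}$ produces an error at most $C(\lambda_j-\lambda_{j+1})D_j$. These errors sum to $O(R)$. Hence
\begin{equation}\label{eq:telescope}
[\psi]_t=-\sum_{j>k}\partial_j\psi+\psi_{\lambda_k}(W_t)-\psi_{\lambda_k}(x_k)+O(R)\quad\text{for }\sigma_k\le t\le\sigma_{k-1}.
\end{equation}
On this interval $\pi(W_t)\ge k-1$. Taking $\psi=N'$ and using \eqref{eq:mono}, we get $t\le\M_t+C_1n+CR$ for $t\le\sigma_1$. This inequality fails at $t=2C_1n$ on $E_2$, so $\sigma_1<2C_1n$. Then \eqref{eq:telescope} gives
\begin{equation}\label{eq:times}
\sigma_k=t_n-t_k+O(R)\quad\text{for }1\le k\le n .
\end{equation}
The profile is monotone, so summation by parts and \eqref{eq:times} yield
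\[
\int_0^{\sigma_k}\lambda(s)\dd s=\sum_{j>k}\lambda_j\,\partial_jN'+O(R).
\]
Together with \eqref{eq:telescope} for $\psi=N$, this gives $\Xi_{\sigma_k}=Z_n-Z_k+O(R)$. Since the profile is balanced, $\Xi_{\sigma_k}\ge-CR$. By \eqref{eq:mono}, $\Xi_t\ge\Xi_{\sigma_k}-CR$ for $\sigma_k\le t\le\sigma_{k-1}$. Thus
\begin{equation}\label{eq:Xi}
\Xi_t\ge-CR\quad\text{for }0\le t\le\sigma_1,\text{ on }E .
\end{equation}

On $E$ we have $|W_{\sigma_1}|\le R+1$ and $\sigma_1\le t_n+CR$. By Lemma~\ref{lem:growth}, there is a constant $C_2$ such that $t_*=t_n+C_2R$ satisfies
\[
\sigma_1\le t_*-1,\qquad u(W_{\sigma_1},t_*-\sigma_1)\ge1/2\quad\text{on }E .
\]
Let $\zeta$ be the minimum of $\sigma_1$, $t_*-1$ and the first time at which $u(W_t,t_*-t)\ge1/n$. On $E$ we then have $u(W_\zeta,t_*-\zeta)\ge1/n$. Before $\zeta$, the quotient $f(\cdot,u)/u$ is at least $a-C/n$ along the path, and $\zeta\le Cn$. The Feynman--Kac formula and \eqref{eq:change}, \eqref{eq:probE}, \eqref{eq:Xi} give
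\[
u(x_n,t_*)\ge c\,\widetilde\E\bigl[e^{\Xi_\zeta}u(W_\zeta,t_*-\zeta);E\bigr]\ge e^{-CR}.
\]
By Lemma~\ref{lem:growth}, $u(x,t)\ge\theta$ for all $t\ge t_n+CR$. Finally, $t_n=T(x)+O(1)$ by Lemma~\ref{lem:profile}(ii).
\end{proof}

\section{Speeds and fluctuations}\label{sec:speeds}

We first express $N_\lambda$ as an integral along the geodesic flow. For the Laplacian, the corresponding H\"older potential is classical; see \cite[Section~2]{LL}.

\begin{lemma}\label{lem:potential}
There are functions $F_\lambda$ on $SM$, continuously differentiable in $\lambda$, such that $F_\lambda$ and $F'_\lambda=\partial_\lambda F_\lambda$ are H\"older continuous, locally uniformly in $\lambda$. For $v\in S_oX$ and $s\ge0$,
\begin{equation}\label{eq:birkhoff}
N_\lambda(\gamma_v(s))=\int_0^sF_\lambda(\Phi^rv)\dd r+O(1),\qquad
N'_\lambda(\gamma_v(s))=\int_0^sF'_\lambda(\Phi^rv)\dd r+O(1).
\end{equation}
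\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forget}, the limit
\[
F_\lambda(v)=\lim_{R\to\infty}\log\frac{G_\lambda(\gamma_v(0),\gamma_v(-R))}{G_\lambda(\gamma_v(1),\gamma_v(-R))}
\]
exists, and it is $\Gamma$-invariant. If $\alpha\in\Gamma$ and $|\alpha\gamma_v(-R)|\le\varrho+1$, the same lemma gives
\begin{equation}\label{eq:approx}
\bigl|N_\lambda(\alpha\gamma_v(1))-N_\lambda(\alpha\gamma_v(0))-F_\lambda(v)\bigr|\le Ce^{-\varepsilon R}.
\end{equation}
By Lemma~\ref{lem:lip}, the increments of $N_\lambda$ in \eqref{eq:approx} have bounded second derivatives in $\lambda$. Interpolation shows that $F'_\lambda$ exists and is Lipschitz in $\lambda$, and that \eqref{eq:approx} holds for $N'$ and $F'$ with $\varepsilon/2$ in place of $\varepsilon$.

If $d(v,v')\le e^{-CR}$, with $C$ and $R$ large, the geodesics $\gamma_v$ and $\gamma_{v'}$ are $e^{-R}$-close on $[-R,1]$. One $\alpha$ then serves for both, and Lemma~\ref{lem:lip} gives H\"older continuity. For \eqref{eq:birkhoff}, apply \eqref{eq:approx} to $\Phi^rv$ with $R=r$ and $\alpha=\mathrm{id}$, and integrate in $r$.
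\end{proof}

Two geodesic segments whose corresponding endpoints are at bounded distance are exponentially close away from those endpoints. The integrals of a H\"older function on $SM$ along them therefore differ by $O(1)$. We use this fact without further comment.

Put $q_\lambda=\lambda F'_\lambda-F_\lambda$ and $q_m(\lambda)=\int q_\lambda\dd m$. By \eqref{eq:birkhoff}, the limit in \eqref{eq:beta} is $\beta_m(\lambda)=\int F_\lambda\dd m$, and it is positive by \eqref{eq:decay}. We have $\partial_\lambda(\beta_m/\lambda)=q_m/\lambda^2$. By \eqref{eq:concave}, $q_m$ is strictly decreasing. By Lemma~\ref{lem:range}, it changes sign in the interior of $I$. Hence $\beta_m(\lambda)/\lambda$ increases up to a unique point $\lambda_m\in I$ and decreases afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:speeds}]
By \eqref{eq:tau}, we may work with $T$ in place of $\tau$. Put $x=\gamma_v(s)$.

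(i) By \eqref{eq:birkhoff}, $s^{-1}\max_{[o,x]}Q_\lambda\to\max\{q_m(\lambda),0\}$. Dominated convergence in \eqref{eq:T} gives
\[
\frac{T(x)}s\to\frac{\beta_m(\lambda_-)}{\lambda_-}+\int_{\lambda_-}^{\lambda_m}\frac{q_m(\lambda)}{\lambda^2}\dd\lambda=\frac1{c_m}.
\]
This applies to every ray asymptotic to a lift of a given closed geodesic, and such rays are dense.

(ii) For $\lambda_*\in I$, \eqref{eq:T} can be written as
\begin{equation}\label{eq:split}
T(x)-\frac{N_{\lambda_*}(x)}{\lambda_*}
=\int_{\lambda_-}^{\lambda_*}\max_{y\in[o,x]}\bigl(Q_\lambda(y)-Q_\lambda(x)\bigr)\frac{\mathrm d\lambda}{\lambda^2}
+\int_{\lambda_*}^{\lambda_+}\max_{y\in[o,x]}Q_\lambda(y)\frac{\mathrm d\lambda}{\lambda^2}.
\end{equation}
Both maxima are bounded below. With $\delta=|\lambda-\lambda_*|$, \eqref{eq:concave} gives
\begin{equation}\label{eq:tilt}
\begin{aligned}
Q_\lambda(y)-Q_\lambda(x)&\le Q_{\lambda_*}(y)-Q_{\lambda_*}(x)+C-c\delta\,d(y,x)&&\text{for }\lambda\le\lambda_*,\\
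Q_\lambda(y)&\le Q_{\lambda_*}(y)+C-c\delta|y|&&\text{for }\lambda\ge\lambda_* .
\end{aligned}
\end{equation}

Take $\lambda_*=\lambda_{\mathrm L}$, and let $v$ be uniform on $S_oX$. Choose an independent uniform point of $B(o,1)$, and let $v'$ be the unit vector at that point asymptotic to $v$. By absolute continuity of the stable foliation, the law of $v'$ in $SM$ is absolutely continuous with respect to the Liouville measure. The rays of $v$ and $v'$ stay within distance one, so \eqref{eq:birkhoff} holds with $v'$ in the integrals. Birkhoff's theorem and the proof of (i) give the almost sure speed $c_{\mathrm L}$.

Under the Liouville measure, centred integrals of a H\"older function along the flow satisfy the central limit theorem and the law of the iterated logarithm \cite{Ratner,DP}. The variance vanishes exactly when the function has the same average on all closed orbits. By Eagleson's theorem \cite{Eagleson}, the central limit theorem persists under any absolutely continuous initial law. Hence
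\[
\frac{N_{\lambda_*}(x)/\lambda_*-s/c_{\mathrm L}}{\sqrt s}\longrightarrow\mathcal N(0,\varsigma^2)\quad\text{in law},
\]
with the stated criterion for $\varsigma=0$.

It remains to bound \eqref{eq:split}. The function $q_{\lambda_*}$ has Liouville mean zero, so
\[
Y(w)=1+\sup_{r\in\R}\,(1+|r|)^{-3/5}\Bigl|\int_0^rq_{\lambda_*}(\Phi^tw)\dd t\Bigr|
\]
is finite for almost every $w$. By invariance and absolute continuity, the variables $Y_s=Y(v')+Y(\Phi^sv')$, $s\ge1$, are tight. By \eqref{eq:tilt}, both maxima in \eqref{eq:split} are at most
\[
C+\max_{0\le r\le s}\bigl(Y_s(1+r)^{3/5}-c\delta r\bigr)\le CY_s^{5/2}\min\{s^{3/5},\delta^{-3/2}\}.
\]
Integration in $\delta$ bounds \eqref{eq:split} by $CY_s^{5/2}s^{1/5}$, which is $o(\sqrt s)$ in probability. The error in \eqref{eq:tau} is also $o(\sqrt s)$. This proves (ii).

(iii) Suppose that $c_\gamma=c$ for every closed geodesic. Closed-orbit measures are dense among the invariant measures \cite{Sigmund}, and $1/c_m=\max_I\beta_m(\lambda)/\lambda$ is continuous in $m$. Thus $c_m=c$ for all $m$. If $m=(m_1+m_2)/2$, then $\beta_m(\lambda_m)=\lambda_m/c$, while $\beta_{m_i}(\lambda_m)\le\lambda_m/c$ for $i=1,2$. Equality must hold for both, so $\lambda_{m_1}=\lambda_{m_2}$. Let $\lambda_*$ be the common value.

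The functions $F_{\lambda_*}-\lambda_*/c$ and $q_{\lambda_*}$ have zero integral over every closed orbit. By Liv\v sic's theorem \cite{KH} they are coboundaries of continuous functions. Hence $N_{\lambda_*}(x)=\lambda_*|x|/c+O(1)$, and $Q_{\lambda_*}$ is bounded. Now \eqref{eq:split} and \eqref{eq:tilt} give $T(x)=|x|/c+O(1)$, and Theorem~\ref{thm:main} gives the two inclusions.

For the second alternative, note that $T$ is continuous. For each closed geodesic $\gamma$, the set
\[
\Bigl\{v\in S_oX:\liminf_{s\to\infty}\frac{T(\gamma_v(s))}s\le\frac1{c_\gamma}\le\limsup_{s\to\infty}\frac{T(\gamma_v(s))}s\Bigr\}
\]
is therefore a $G_\delta$ set. It is dense by (i). Intersect these sets over the countably many closed geodesics.
\end{proof}

\section{The delay of order \texorpdfstring{$|x|^{1/3}$}{1/3}}\label{sec:sharp}

\subsection{Geodesics with a slowly varying medium}

The outer bound did not use the term $|\sigma_j-t'|$ in Lemma~\ref{lem:step}. The next lemma shows that this term cannot be uniformly small.

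\begin{lemma}\label{lem:spread}
Let $\gamma(0)=o$, $\lambda\in I$ and $j\ge1$, and let $l=k-j$ be sufficiently large. Then
\[
\Prb^\lambda_z\bigl(|\sigma_j-t'|\ge c\sqrt l\bigr)\ge c\quad\text{for }\pi(z)\ge k,\ t'\in\R .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:D} and the Markov property at $\sigma_{k-1}$, it suffices to start from a point $y\in\Sigma_{k-1}$ at bounded distance from $x_{k-1}$. Put $\M=\sigma_j+N'(W_{\sigma_j})-N'(y)$, the final value of a martingale started at zero. By \eqref{eq:mean} and \eqref{eq:var}, $cl\le\E\M^2\le Cl$. Since $N'(W_{\sigma_j})\ge N'(x_j)-C$, we have $\sigma_j\le\M+Cl$, and so $\E\sigma_j^2\le Cl^2$. The Burkholder--Davis--Gundy inequality gives $\E\M^4\le Cl^2$.

For every real $b$, it follows that $\E(\M-b)^2\ge cl+b^2$ and $\E(\M-b)^4\le C(l+b^2)^2$. By the Paley--Zygmund inequality, $|\M-b|\ge c\sqrt l$ with probability at least $c$. Finally, $\sigma_j=\M+N'(y)-N'(x_j)+O(D_j)$, and $D_j$ is controlled by \eqref{eq:D}.
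\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Number the geodesics so that $\lambda_{\gamma_1}>\lambda_{\gamma_2}$. Let $\alpha_i\in\Gamma$ translate a lift of $\gamma_i$ by its length $\ell_i$. The two axes are distinct, since otherwise the symmetry of $G_\lambda$ would give $\beta_{\gamma_1}=\beta_{\gamma_2}$. By discreteness they have no common endpoint.

For a large integer $L$ and letters $\omega_1,\omega_2,\ldots\in\{\alpha_1^L,\alpha_2^L\}$, put $y_m=\omega_1\cdots\omega_mo$ and $y_0=o$. Consecutive points are at distance comparable to $L$. The Gromov products $(y_{m-1}\cdot y_{m+1})_{y_m}$ are bounded independently of $L$. By hyperbolicity, $y_0,\dots,y_m$ lie in this order within a distance of $[o,y_m]$ that is bounded independently of $L$ and $m$. If $\omega_m=\alpha_i^L$, Lemma~\ref{lem:potential} therefore gives
\begin{equation}\label{eq:letters}
\begin{aligned}
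N_\lambda(y_m)-N_\lambda(y_{m-1})&=L\ell_i\beta_{\gamma_i}(\lambda)+O(1),\\
Q_\lambda(y_m)-Q_\lambda(y_{m-1})&=L\ell_iq_{\gamma_i}(\lambda)+O(1),
\end{aligned}
\end{equation}
uniformly in $L$, $m$ and $\lambda\in I$.

(i) Take $x=\alpha_1^L\alpha_2^Lo$. Use the profile equal to $\lambda_{\gamma_1}$ up to the point $x_k$ nearest $y_1$, and to $\lambda_{\gamma_2}$ afterwards. Lemma~\ref{lem:profile}(i) gives
\[
T(x)\ge L\bigl(\ell_1/c_{\gamma_1}+\ell_2/c_{\gamma_2}\bigr)-C .
\]
Since $N''\le0$, Lemma~\ref{lem:range} shows that the supremum defining $T_{\rm lin}(x)$ is attained in $I$ for large $|x|$. Thus
\[
T_{\rm lin}(x)=L\max_{\lambda\in I}\frac{\ell_1\beta_{\gamma_1}(\lambda)+\ell_2\beta_{\gamma_2}(\lambda)}{\lambda}+O(1).
\]
The two summands have different maximisers, so this coefficient of $L$ is strictly smaller than the previous one. Let $L\to\infty$.

(ii) Fix $\lambda_{\gamma_2}<\lambda^\flat<\lambda^\sharp<\lambda_{\gamma_1}$. On $[\lambda^\flat,\lambda^\sharp]$ we have $q_{\gamma_1}\ge c$ and $q_{\gamma_2}\le-c$. Fix $L$ so large that, on this interval, the increment of $Q_\lambda$ in \eqref{eq:letters} is positive for $i=1$ and negative for $i=2$. The constants below may depend on $L$.

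Let $K$ be a large integer. Put $\delta=(\lambda^\sharp-\lambda^\flat)/K$ and $\nu_b=\lambda^\sharp-b\delta$ for $1\le b\le K$. We choose $K^3$ letters recursively, starting from $\widehat Z_0=0$. Take $\omega_m=\alpha_1^L$ if $\widehat Z_{m-1}\le0$, and $\omega_m=\alpha_2^L$ otherwise. Then set
\[
\widehat Z_m=\widehat Z_{m-1}+Q_{\nu_b}(y_m)-Q_{\nu_b}(y_{m-1})\quad\text{for }(b-1)K^2<m\le bK^2 .
\]
By construction, $|\widehat Z_m|\le C$.

Put $x=y_{K^3}$ and $n=\lfloor|x|\rfloor\asymp K^3$. Let $x_{j_b}$ be a point of $\{x_0,\dots,x_n\}$ nearest $y_{bK^2}$, with $j_0=0$ and $j_K=n$. Then $j_b-j_{b-1}\asymp K^2$. Define the profile $\lambda_k=\nu_b$ for $j_{b-1}<k\le j_b$. Both $Q_\lambda$ and $\partial_\lambda Q_\lambda$ are Lipschitz in space. Replacing $y_{bK^2}$ by $x_{j_b}$ in $Q_{\nu_b}-Q_{\nu_{b+1}}$ therefore costs $O(\delta)$, and these errors sum to $O(1)$. Hence $|Z_k|\le C$ for all $k$, and Lemma~\ref{lem:profile}(ii) gives $S_n\ge T(x)-C$.

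Apply Lemma~\ref{lem:step} with $j=j_b$ and $k=j_{b+1}$. Here $\delta\sqrt{k-j}\asymp1$. By Lemma~\ref{lem:spread} and \eqref{eq:D}, the expectation in Lemma~\ref{lem:step} is at most
\[
\E e^{-c\delta|\sigma_j-t'|}+\E\bigl(e^{C\delta D_j}-1\bigr)\le1-c+C\delta\le e^{-c_3}
\]
for large $K$, with $c_3>0$ independent of $K$, $z$ and $t'$. By comparison, $u\le A_1V_{j_1}$ everywhere with $1\le A_1\le C$. Inductively, $u\le A_bV_{j_b}$ on $\{\pi\ge j_b\}$, where
\[
\log A_{b+1}=\frac{\nu_{b+1}}{\nu_b}\log A_b-c_3 .
\]
Any product of consecutive ratios $\nu_{b+1}/\nu_b$ lies in $[\lambda^\flat/\lambda^\sharp,1]$. Hence $\log A_K\le C-cK$, and
\[
u(x,t)\le C\exp\bigl(\lambda^\flat(t-T(x))-cK\bigr)\quad\text{for }t>0 .
\]
Thus $\tau(x)\ge T(x)+cK-C$. Since $K\asymp|x|^{1/3}$, this proves (ii).
\end{proof}

\subsection{A periodic example}

\begin{proof}[Proof of Example~\ref{ex}]
We have $\kappa-1/4\le\mu\le5\kappa/4$. Let $\lambda=\kappa\Lambda$ with $4/3\le\Lambda\le4$, and let $\gamma$ be a geodesic of $X=\Hh^2$.

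Apply \eqref{eq:agmon}, with its second condition, to truncations of $\psi=p\pi$. Since $|\nabla\pi|\le1$, we may take $p^2=\lambda-\kappa(1+\eta)-1$ for every $\gamma$. If $\gamma$ is a lift of $\gamma_1$, we may take $p^2=\lambda-\kappa-1$. Indeed, $a=\kappa$ where $r\le R$. Where $r>R$, we use \eqref{eq:gradpi} and the inequality $\kappa\eta\le p^2\tanh^2R$, valid for large $\kappa$. In both cases,
\[
G_\lambda(\gamma(0),\gamma(s))\le C_\kappa e^{-ps}\quad\text{for }s\ge1 .
\]

For a lower bound, suppose that $a\ge\kappa A$ within distance $R'\le R$ of $\gamma$. This holds with $A=1$ for every $\gamma$, and with $A=1+\eta$ for a lift of $\gamma_2$. In Fermi coordinates $(\rho,s)$ about $\gamma$,
\[
\Delta=\partial_{\rho\rho}+\tanh\rho\,\partial_\rho+\sech^2\rho\,\partial_{ss}.
\]
Let $\phi>0$ be the principal Dirichlet eigenfunction of $-\partial_{\rho\rho}-\tanh\rho\,\partial_\rho$ on $(-R',R')$, with eigenvalue $\nu$. Put $p^2=(\lambda-\kappa A+\nu)\cosh^2R'$. Then $w=e^{-ps}\phi(\rho)$ satisfies $(\lambda-H)w\le0$ in the half-strip $\{s>1,\ |\rho|<R'\}$. On its boundary, $cw\le G_\lambda(\gamma(0),\cdot)$ for a small $c>0$. The form of $\lambda-H$ is coercive, so testing with the positive part of the difference extends this inequality to the half-strip. Hence
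\[
G_\lambda(\gamma(0),\gamma(s))\ge c_\kappa e^{-ps}\quad\text{for }s\ge1 .
\]

Let $\kappa\to\infty$ and then $R'\to0$. Uniformly for $4/3\le\Lambda\le4$,
\[
\kappa^{-1/2}\beta_{\gamma_1}(\kappa\Lambda)\to\sqrt{\Lambda-1},\qquad
\kappa^{-1/2}\beta_{\gamma_2}(\kappa\Lambda)\to\sqrt{\Lambda-1-\eta}.
\]
For every invariant measure $m$, $\kappa^{-1/2}\beta_m(\kappa\Lambda)$ lies between these two limits, up to $o(1)$.

The function $\sqrt{\Lambda-A}/\Lambda$ attains its maximum $1/(2\sqrt A)$ only at $\Lambda=2A$. For $1\le A\le5/4$ this maximum exceeds $\sqrt3/4$, which is the value of $\sqrt{\Lambda-1}/\Lambda$ at both $4/3$ and $4$. Since $\beta_m(\lambda)/\lambda$ first increases and then decreases, $\lambda_m/\kappa\in(4/3,4)$ for all $m$ and large $\kappa$. It follows that
\[
\frac{c_{\gamma_1}}{\sqrt\kappa}\to2,\qquad\frac{c_{\gamma_2}}{\sqrt\kappa}\to2\sqrt{1+\eta},\qquad
\frac{\lambda_{\gamma_1}}\kappa\to2,\qquad\frac{\lambda_{\gamma_2}}\kappa\to2(1+\eta).
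\]
Finally, $\beta_{\gamma_1}(\lambda_{\mathrm L})>\beta_{\gamma_2}(\lambda_{\mathrm L})$ for large $\kappa$, so $\varsigma>0$ by Theorem~\ref{thm:speeds}(ii).
\end{proof}

\end{document}
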